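\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Perturbation Theory for the Double--Sine--Gordon Soliton\\ Valid for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the adiabatic equations for a double--sine--Gordon soliton with energy loss $\alpha$, pumping $\gamma$ and a point inhomogeneity $\mu$ hold for all $t\ge0$. If these parameters are of order $\varepsilon$ and the soliton moves along the pumping force, the field stays within $O(\varepsilon)$ of a soliton whose speed and location satisfy the equations up to $O(\varepsilon^2)$. Solitons that turn back or are trapped are covered when $|\mu|\ll\alpha$. For $\mu=0$ we find the location up to $O(\alpha)$ for all times. For $\gamma,\mu=O(\alpha^2)$ we find the pinning threshold of the field equation up to $O(\alpha^4)$. The case $\lambda=0$ gives the same results for the sine--Gordon equation.
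\end{abstract}

\noindent\textbf{Pacs Numbers}: 02.30.Jr, 05.45.Yv.

\section*{Introduction}

The double--sine--Gordon (DSG) equation appears in models of superfluid $^3$He, of optical pulses in resonant media and of semiconductor superlattices (see \cite{popov} and the references there). Without perturbation it reads
\begin{equation}
\varphi_{tt}-\varphi_{xx}+V'(\varphi)=0,\qquad V(\varphi)=1-\cos\varphi+\frac\lambda2(1-\cos2\varphi).
\end{equation}
We fix $\lambda>-1/2$ and put $m=\sqrt{2\lambda+1}$. The DSG-soliton is $K_0(\Gamma(x-x_0-ut))$, where
\begin{equation}
K_0(y)=\pi+2\arctan\frac{\sinh my}{m},\qquad \Gamma=(1-u^2)^{-1/2}.
\end{equation}
Its rest energy is $\int K_0'^2dy=4k$, with $k=k(\lambda)$ given in Appendix A.

Constant pumping, energy loss and a point inhomogeneity (microshort) lead to
\begin{equation}\label{pde}
\varphi_{tt}-\varphi_{xx}+V'(\varphi)=-\gamma-\alpha\varphi_t-\mu V'(\varphi)\delta(x),\qquad\alpha>0 .
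\end{equation}
Popov \cite{popov} derived ordinary differential equations for the speed and location of a soliton of (\ref{pde}). The derivation is formal and gives neither an error nor a time of validity. Yet its main predictions, a limiting speed and the passage or arrest of the soliton, concern unbounded times. We prove an error estimate for all $t\ge0$, correct one coefficient of the equations, and deduce these predictions for the field equation itself.

\section*{Perturbation theory (main estimate)}

The adiabatic approach goes back to Fogel et al.\ \cite{fogel} and to McLaughlin and Scott \cite{ms}; see the review \cite{km}, and \cite{gatlik} for recent formal refinements. Stuart \cite{stuart} justified it for the sine--Gordon equation with smooth, slowly varying perturbations of size $\varepsilon$, for times $O(1/\varepsilon)$. Mashkin \cite{mashkin} treated other smooth forces, also on finite time intervals. Results for infinite times are of a different kind. Gallay and Joly \cite{gj} proved convergence to a travelling front for damped wave equations with a coercive bistable potential, at fixed parameters and without an estimate of the transient. The papers \cite{hpw,cly} concern stability of unperturbed kinks, and \cite{mp} treats well-posedness and static solutions of the undamped sine--Gordon equation with a $\delta$-term. We know of no earlier error estimate for the adiabatic equations of (\ref{pde}) that holds for all times or includes the $\delta$-term.

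We borrow the exact momentum balance \cite{bergman}, and the orthogonal decomposition with an energy--momentum functional \cite{hpw,stuart,mashkin}. We also use two standard multipliers: the cross term for damped waves and Rellich's multiplier for boundary values. The new steps are the identity (\ref{exact}) and the estimates (\ref{W1}), (\ref{W2}) at the inhomogeneity.

\medskip\noindent\emph{Setting.} Put $U(\varphi)=V(\varphi)+\gamma\varphi$. The pumping moves the vacuum to a point $v=O(\gamma)$ with $U'(v)=0$. For small $\gamma$ there are a number $c$ and a profile $K$ (Appendix A) with
\begin{equation}\label{prof}
K''+cK'=U'(K),\quad K(-\infty)=v,\quad K(\infty)=v+2\pi,\quad\int yK'^2dy=0 .
\end{equation}
With $M=\int K'^2dy$ they satisfy
\begin{equation}\label{c}
cM=2\pi\gamma,\qquad c=\frac{\pi\gamma}{2k}+O(\gamma^3).
\end{equation}
The function $K-v-K_0$ and its derivatives are $O(|\gamma|e^{-m|y|/2})$. We put $\kappa=m/4$.

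For a location $X$ and a speed $u$ let $\Phi=K(\Gamma(x-X))$ and $\Psi=\partial_u(u\Phi_x)$. In the scalar product and norm of $L^2(dx)$,
\begin{equation}\label{ids}
\begin{gathered}
\Gamma^{-2}\Phi_{xx}+c\Gamma^{-1}\Phi_x=U'(\Phi),\qquad\|\Phi_x\|^2=M\Gamma,\\
(\Phi_x,\Phi_u)=0,\qquad(\Phi_x,\Psi)-u(\Phi_{xx},\Phi_u)=\partial_u(Mu\Gamma)=M\Gamma^3 .
\end{gathered}
\end{equation}
Let the initial data $(\varphi,\varphi_t)$ lie within distance $d$, in $H^1\times L^2$, of the pair $(\Phi,-u\Phi_x)$ taken at $X=x_0$, $u=u_0$, $\Gamma=\Gamma_0$. For example, the unperturbed soliton raised by $v$ has $d=O(\gamma)$ at fixed $u_0$. The solution exists globally (Appendix B). Fix a number
\[
R\ge\Gamma_0+(|\gamma|+|\mu|)/\alpha .
\]
The letter $C$ denotes constants that depend only on $\lambda$. From now on $A\lesssim B$ and $A=O(B)$ mean $|A|\le(CR)^CB$, and \emph{small} means at most $(CR)^{-C}$ for a sufficiently large $C$. In particular $\gamma,\mu,c=O(\alpha)$.

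We assume that $\alpha$ and $d$ are small and that one of two conditions holds:
\begin{description}
\item[(A)] $|\mu|/\alpha$ is small. Then we put $\hat\mu=|\mu|+|\mu|^{3/2}/\alpha$.
\item[(B)] $u_0\gamma>0$ and $R\ge1/|u_0|+\alpha/|\gamma|$. Then we put $\hat\mu=|\mu|$.
\end{description}
Our aim is to bound the deviation from a soliton by
\begin{equation}\label{n}
n(t)=\big(d+|c-\alpha u_0\Gamma_0|\big)e^{-\alpha t/3}+\hat\mu .
\end{equation}
If $n\equiv0$, the solution is an exact travelling wave. So we assume $n>0$.

\medskip\noindent\emph{Soliton parameters.} Write $\eta=\varphi-\Phi$, $\zeta=\varphi_t+u\Phi_x$ and $P=-(\varphi_t,\varphi_x)$. We define $u(t)$ and $X(t)$ by
\begin{equation}\label{orth}
P=Mu\Gamma,\qquad(\zeta,\Phi_u)+(\eta,\Psi)=0 .
\end{equation}
At $\eta=\zeta=0$ the $X$-derivative of the second expression is $M\Gamma^3$. Hence (\ref{orth}) defines absolutely continuous functions $u,X$ as long as $\Gamma\lesssim1$ and $\eta,\zeta$ are small. Expanding $P$, we write the first condition as
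\begin{equation}\label{mom}
(\zeta-u\eta_x,\Phi_x)=-(\zeta,\eta_x).
\end{equation}
A dot denotes the time derivative. We use the notation
\[
p=u\Gamma,\quad a=c-\alpha p,\quad\nu=\dot X-u,\quad w=\zeta+u\eta_x,\quad N^2=\|w\|^2+\Gamma^{-2}\|\eta_x\|^2+\|\eta\|^2 .
\]
Initially $u-u_0$, $X-x_0$ and $N$ are $O(d)$. A star marks the value at $x=0$, taken as the mean of the one-sided limits. Put
\[
q=|\eta_x^*|,\qquad F=V'(\varphi^*)\varphi_x^*,\qquad F_0=V'(\Phi^*)\Phi_x^*,\qquad G_0=V'(\Phi^*)\Phi_u^* .
\]
The momentum balance is $\dot P=2\pi\gamma-\alpha P+\mu F$, that is,
\begin{equation}\label{p}
\dot p=\Gamma^3\dot u=a+\mu F/M .
\end{equation}
We compare $p$ with
\begin{equation}\label{pbar}
\bar p(t)=\frac c\alpha+\Big(p(0)-\frac c\alpha\Big)e^{-\alpha t},\qquad b(t)=|\dot{\bar p}|=|a(0)|e^{-\alpha t}.
\end{equation}

We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
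|p-\bar p|\le1/(CR),\qquad N\le N_1,
\end{equation}
with a small $N_1$ to be chosen. There $\Gamma\lesssim1$ and $|a|\lesssim\alpha$. In case (B), $u$ also keeps its sign and $|u|\gtrsim1$. Let $\theta=\alpha^{1/4}+N_1^{1/2}$, with $|\mu|/\alpha$ added in case (A). Since $V'(v)=-\gamma$, we have
\begin{equation}\label{F}
|F|\lesssim e^{-\kappa|X|}+q,\qquad|F-F_0|\lesssim e^{-\kappa|X|}(N+q)+(\alpha+N)q .
\end{equation}

With $D=U'(\Phi+\eta)-U'(\Phi)$, equation (\ref{pde}) becomes
\begin{equation}\label{sys}
\begin{aligned}
\eta_t&=\zeta+\nu\Phi_x-\dot u\Phi_u,\\
\zeta_t&=\eta_{xx}-D-\alpha\zeta-a\Gamma^{-1}\Phi_x+\dot u\Psi-u\nu\Phi_{xx}-\mu V'(\varphi^*)\delta(x).
\end{aligned}
\end{equation}
Differentiate the second condition (\ref{orth}) in time. The two terms $\dot u(\Psi,\Phi_u)$ cancel, and $(\Phi_x,\Phi_u)=0$. The $u$-derivative of the first identity (\ref{ids}) is
\[
\Gamma^{-2}\Phi_{xxu}-U''(\Phi)\Phi_u=2u\Phi_{xx}-c\,\partial_u(\Phi_x/\Gamma).
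\]
It shows that the linear terms without a small coefficient add up to $(\zeta-u\eta_x,\Phi_x)$, which is quadratic by (\ref{mom}). Therefore
\[
M\Gamma^3\nu=\mu V'(\varphi^*)\Phi_u^*+Q+O\big((\alpha+|\nu|+|\dot u|)N\big),
\]
where $Q=(\zeta,\eta_x)+(D-U''(\Phi)\eta,\Phi_u)$. By (\ref{p}), $|\dot u|\lesssim|a|+|\mu|(1+q)$. Absorbing the term $|\nu|N$, we get
\begin{equation}\label{nu}
M\Gamma^3\nu=\mu G_0+Q+O\big(\alpha N(1+q)+N^3\big),\qquad|Q|\le C\Gamma^2N^2 .
\end{equation}
The last constant does not depend on $R$, because $\|\eta_x\|\le\Gamma N$ and $|\Phi_u|\le C\Gamma^2$.

\medskip\noindent\emph{Estimates at the inhomogeneity.} The quantity $q$ is not controlled by $N$ at a fixed time, but its time averages are. For an interval $J\subset[0,T]$ put $\rho_J=\sup_J(N+|a|+|\mu|)$. Appendix B shows that for every $L\ge1/\kappa$
\begin{equation}\label{trace}
\int_Jq^2dt\lesssim\rho_J^2\Big[1+\int_J\big(L^{-1}+\alpha+N_1+e^{-|X|/L}\big)dt\Big].
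\end{equation}
In particular $\int_Jq\,dt\lesssim\rho_J$ if $|J|\le1$. Below, $J$ is any interval of length at most $1/\alpha$, so that
\begin{equation}\label{W0}
\int_J(N+q)\,dt\lesssim\rho_J/\alpha .
\end{equation}
We claim that
\begin{equation}\label{W1}
|\mu|\int_Je^{-\kappa|X|}dt\lesssim\theta,\qquad|\mu|\int_Jq\,dt\lesssim\theta\rho_J .
\end{equation}
In case (A) this follows from (\ref{W0}). In case (B) we integrate $e^{-|X|/L}\dot X=e^{-|X|/L}(u+\nu)$ over $J$. The integral of the left side is at most $2L$ in modulus. On the right, $u$ has one sign, $|u|\gtrsim1$ and $|\nu|\lesssim\alpha+N_1+\alpha q$. Hence
\begin{equation}\label{pass}
\int_Je^{-|X|/L}dt\lesssim L .
\end{equation}
The choice $L=1/\kappa$ gives the first bound (\ref{W1}). The choice $L=\alpha^{-1/2}$ in (\ref{trace}) gives $\int_Jq^2dt\lesssim\rho_J^2(\alpha^{-1/2}+N_1/\alpha)$. The second bound follows by the Cauchy--Schwarz inequality.

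The difference $p-\bar p$ vanishes at $t=0$, and its derivative is $-\alpha(p-\bar p)+\mu F/M$. So (\ref{F}), (\ref{W0}) and (\ref{W1}) give
\begin{equation}\label{a}
|a-\dot{\bar p}|=\alpha|p-\bar p|\lesssim\min(\alpha\theta,|\mu|).
\end{equation}

Next let $\sigma=|u|e^{-\kappa|X|}$. We claim that
\begin{equation}\label{W2}
|\mu|\int_J\sigma(N+q)\,dt\lesssim\hat\mu\rho_J+\theta\rho_J^2 .
\end{equation}
On a unit interval $X$ changes by at most $2$, so the maximum of $\sigma$ there is $\lesssim\int(\sigma+|\dot u|)dt$. Also $\int_J|\dot u|dt\lesssim1$. Splitting $J$ into unit intervals and a remainder, we bound the left side of (\ref{W2}) by $O(|\mu|\rho_J)(1+\int_J\sigma\,dt)$. In case (B), (\ref{pass}) finishes the proof.

In case (A), with $\mu\ne0$, put
\[
B(X)=\int_0^Xe^{-\kappa|x|}dx,\qquad\omega(p)=\frac p{\sqrt{p^2+|\mu|}} .
\]
Then $|B|\le C$, $0\le\omega'\le|\mu|^{-1/2}$ and $u\omega\ge|u|-|\mu|^{1/2}$. Integration of the time derivative of $B(X)\omega(p)$ gives
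\[
\int_J\sigma\,dt\lesssim1+\int_J\big(|\mu|^{1/2}+|\nu|+\omega'(p)|\dot p|\big)dt .
\]
By (\ref{nu}), $\int_J|\nu|dt\lesssim1+\rho_J^2/\alpha$. By (\ref{p}) and (\ref{a}), $\int_J|\dot p-\dot{\bar p}|dt\lesssim|\mu|/\alpha$. Since $\dot{\bar p}$ has one sign, $|\dot p|\le\pm\dot p+2|\dot p-\dot{\bar p}|$ with that sign. Thus $\int_J\omega'|\dot p|dt\lesssim1+|\mu|^{1/2}/\alpha$. Altogether $\int_J\sigma\,dt\lesssim1+(|\mu|^{1/2}+\rho_J^2)/\alpha$, which proves (\ref{W2}).

\medskip\noindent\emph{Energy of the remainder.} Put
\[
H=\int\Big[\frac{w^2}2+\frac{\eta_x^2}{2\Gamma^2}+U(\Phi+\eta)-U(\Phi)-U'(\Phi)\eta\Big]dx .
\]
Appendix A shows that
\begin{equation}\label{coer}
N^2/C\le H\le CN^2 .
\end{equation}
Let $E=\int[\frac12\varphi_t^2+\frac12\varphi_x^2+U(\varphi)-U(\Phi)]dx$ and $\ell=(\Phi_x,\eta)$. Since $w=\varphi_t+u\varphi_x$, the identities (\ref{ids}) give
\[
E-uP-\frac M{2\Gamma}=H+\frac c\Gamma\,\ell .
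\]
We have $\int U'(\Phi)\Phi_xdx=cM$ and $\int U'(\Phi)\Phi_udx=-Mu\Gamma/2$. So the energy balance is
\[
\dot E=-\alpha\|\varphi_t\|^2-\mu\frac d{dt}V(\varphi^*)+cM\dot X+\tfrac12Mu\Gamma\dot u .
\]
Combine it with the momentum balance, with $P=Mu\Gamma$ and with $\|\varphi_t\|^2-uP=(\varphi_t,w)$. This gives
\[
\frac d{dt}\Big[H+\frac c\Gamma\ell+\mu V(\varphi^*)\Big]=-\alpha\|w\|^2+\alpha u(\Phi_x+\eta_x,w)+cM\nu-\mu uF .
\]
From this we subtract the derivatives of $\alpha u\ell$ and $\mu V(\Phi^*)$, using
\[
\dot\ell=(\Phi_x,w)+\nu M\Gamma+\nu(\Phi_x,\eta_x)+\dot u(\Phi_{xu},\eta),\qquad\frac d{dt}V(\Phi^*)=-(u+\nu)F_0+\dot uG_0 .
\]
The result is the exact identity
\begin{equation}\label{exact}
\begin{aligned}
\frac d{dt}\Big[H+\frac a\Gamma\ell+\mu V(\varphi^*)-\mu V(\Phi^*)\Big]={}&-\alpha\|w\|^2+\alpha u(\eta_x,w)\\
&+(Ma+\mu F_0)\nu-\mu\dot uG_0-\mu u(F-F_0)\\
&-\alpha u\nu(\Phi_x,\eta_x)-\alpha\dot u(\Psi,\eta).
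\end{aligned}
\end{equation}
The term $\alpha u(\eta_x,w)$ has no sign. It is cancelled by means of the following consequence of (\ref{sys}):
\[
\frac d{dt}(\eta,\zeta)=\|w\|^2-2u(\eta_x,w)-\Gamma^{-2}\|\eta_x\|^2-(\eta,D)+O\big(N(\alpha N+|a|+|\mu|+|\dot u|+|\nu|)\big).
\]
Let $\mathcal F$ be the bracket in (\ref{exact}) plus $\frac\alpha2(\eta,\zeta)$. By (\ref{a}),
\begin{equation}\label{FH}
|\mathcal F-H|\lesssim(b+|\mu|)N+\alpha N^2 .
\end{equation}
In $\dot{\mathcal F}$ the main quadratic terms add up to $-\alpha H+O(\alpha N^3)$. By (\ref{p}) and (\ref{nu}),
\[
(Ma+\mu F_0)\nu-\mu\dot uG_0=\frac{(Ma+\mu F_0)Q-\mu^2G_0(F-F_0)}{M\Gamma^3}+O\big((b+|\mu|)(\alpha N(1+q)+N^3)\big).
\]
By (\ref{a}) and (\ref{coer}), the term with $Q$ is at most $CbH/\Gamma+O((\alpha\theta+|\mu|e^{-\kappa|X|})N^2)$. We estimate $F-F_0$ by (\ref{F}) and replace $H$ by $\mathcal F$ using (\ref{FH}). This gives
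\begin{equation}\label{ineq}
\dot{\mathcal F}\le-(\alpha-Cb/\Gamma)\mathcal F+O(S),
\end{equation}
where
\[
S=\alpha(\theta N+b+|\mu|)(N+q)+|\mu|N(e^{-\kappa|X|}N+q)+|\mu|\sigma(N+q).
\]

The coefficient $b/\Gamma$ is integrable:
\[
\int_0^T\frac b\Gamma\,dt\le2\int_0^\infty\frac{|\dot{\bar p}|\,dt}{\sqrt{1+\bar p^2}}\le4\log(CR).
\]
Its exponential in the integration of (\ref{ineq}) is therefore $O(1)$. Let $A=\sup_{[0,T]}N/n$. Since $b+|\mu|\lesssim n$ and $n$ varies by a bounded factor on $J$, we have $\rho_J\lesssim(1+A)n(t)$ for $t\in J$. The estimates (\ref{W0}), (\ref{W1}) and (\ref{W2}) give
\[
\int_JS\,dt\lesssim\big[\theta(1+A)^2+1+A\big]n(t)^2,\qquad t\in J .
\]
Also $|\mathcal F(0)|\lesssim n(0)^2$ and $n(s)^2\le e^{2\alpha(t-s)/3}n(t)^2$ for $s\le t$. We integrate (\ref{ineq}) and sum a geometric series over intervals of length $1/\alpha$. By (\ref{coer}) and (\ref{FH}),
\[
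A^2\lesssim\theta(1+A)^2+1+A .
\]

Choose $N_1$ so that $\theta$ is small. Then $A\lesssim1$, and (\ref{a}) improves the first condition (\ref{boot}). Moreover $N\lesssim n\lesssim d+\sqrt\alpha$, which improves the second one when $d$ and $\alpha$ are small enough. By continuity (\ref{boot}) holds for every $T$.

Finally put $g(y)=V'(K(-y))K'(-y)/M$. Then $F_0=M\Gamma g(\Gamma X)$ and $G_0=-M\Gamma^3uXg(\Gamma X)$. Inserting these in (\ref{p}) and (\ref{nu}), and using (\ref{trace}) on unit intervals, we obtain the main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $\lambda>-1/2$, let $\alpha>0$ and $d$ be small, and let (A) or (B) hold. Then the parameters (\ref{orth}) are defined for all $t\ge0$, and}
\begin{equation}
\|\varphi-\Phi\|_{H^1}+\|\varphi_t+u\Phi_x\|_{L^2}\lesssim n(t).
\end{equation}
\emph{They satisfy}
\begin{equation}\label{main}
\left\{\begin{aligned}
\frac{du}{dt}&=c(1-u^2)^{3/2}-\alpha u(1-u^2)+\mu(1-u^2)g(\Gamma X)+r_1,\\
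\frac{dX}{dt}&=u-\mu uXg(\Gamma X)+r_2,
\end{aligned}\right.
\end{equation}
\emph{where, for every $t\ge0$,}
\begin{equation}\label{res}
\int_t^{t+1}|r_1|\,ds\lesssim|\mu|\,n(t),\qquad\int_t^{t+1}|r_2|\,ds\lesssim n(t)^2+\alpha n(t).
\end{equation}
\emph{The constants do not depend on $t$ or $x_0$.}

\section*{Analysis of the DSG-soliton motion}

We first compare (\ref{main}) with the formal theory. By Appendix A, $g=g_0+O(|\gamma|e^{-\kappa|y|})$, where
\begin{equation}
g_0(y)=\frac{m^5}{2k}\,\frac{\cosh^2my-2\lambda}{(\cosh^2my+2\lambda)^3}\,\sinh2my .
\end{equation}
Replacing $c$ by $\pi\gamma/2k$ and $g$ by $g_0$ changes the residuals by $O(|\gamma|^3+|\mu\gamma|)$. The system then coincides with that of \cite{popov}, except that the $\mu$-term of the second equation there carries a factor $\sqrt{2\lambda+1}$.

Let $\alpha,\gamma,\mu$ be arbitrary fixed multiples of $\varepsilon$, with $\alpha>0$, $u_0\gamma>0$ and $d=O(\varepsilon)$. Case (B) applies as $\varepsilon\to0$. The remainder is $O(\varepsilon)$ and both residuals are $O(\varepsilon^2)$, for all times. The $\mu$-term of the second equation has order $\varepsilon$, so the factor $\sqrt{2\lambda+1}$ must be dropped.

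Now let $\mu=0$, so that (A) holds. Equation (\ref{p}) gives $p=\bar p$ exactly. If $d\le R\alpha$, then $n\lesssim\alpha e^{-\alpha t/3}$, and (\ref{res}) gives $\int_0^\infty|r_2|dt\lesssim\alpha$. This proves the following.

\medskip\noindent\textbf{Corollary 1.} \emph{Let $\mu=0$ and $d\le R\alpha$, with $\alpha$ small. For all $t\ge0$ the remainder is $O(\alpha e^{-\alpha t/3})$, and}
\begin{equation}
u=\frac{\bar p}{\sqrt{1+\bar p^2}},\qquad X(t)=x_0+\int_0^t\frac{\bar p\,ds}{\sqrt{1+\bar p^2}}+O(\alpha),
\end{equation}
\emph{where $\bar p$ is given by (\ref{pbar}) with $p(0)=P(0)/M$. The speed tends to $u_\infty=c/\sqrt{c^2+\alpha^2}$, and $X-u_\infty t$ has a finite limit.}

\medskip
By (\ref{c}), the limiting speed found in \cite{popov} differs from $u_\infty$ by a relative amount $O(\gamma^2)$. The constants grow only as powers of $R$. Hence the corollary admits $\alpha=|\gamma|^{1+s}$ for a sufficiently small $s=s(\lambda)>0$. In that regime the limiting Lorentz factor is of order $|\gamma|^{-s}$, while the error still tends to zero with $\gamma$.

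We turn to pinning. Inertia, loss, pumping and the inhomogeneity are comparable when $\gamma$ and $\mu$ have order $\alpha^2$. Assume $0<\gamma,\mu\le\beta\alpha^2$ with a fixed $\beta$. In the rest of this section constants may also depend on $\beta$.

Take $x_0<0$ with $\cosh^2mx_0>2\lambda$, so that $g_0<0$ on $(-\infty,x_0]$. Launch the exact travelling wave from $x_0$, that is, take $d=0$ and $u_0=u_\infty$. The corresponding particle problem is
\begin{equation}\label{part}
\ddot Y+\alpha\dot Y=f+\mu g_0(Y),\qquad Y(0)=x_0,\quad\dot Y(0)=f/\alpha,\qquad f=\frac{\pi\gamma}{2k}.
\end{equation}
Let $\gamma_*$ be the infimum of those $\gamma>0$ for which $Y\to+\infty$.

If $\dot Y$ ever vanishes, then $\ddot Y<0$ at its first zero. The decrease of the particle energy then prevents $Y$ from returning to that point. This happens for small $f$, whereas $Y\to+\infty$ for $f>\mu\max|g_0|$. So $0<\gamma_*\lesssim\mu$. By scaling, $\gamma_*/\alpha^2$ depends only on $\mu/\alpha^2$, $x_0$ and $\lambda$.

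Case (A) of the theorem applies with $R=2$ and $n\lesssim\alpha^2$. Also $|p|\lesssim\alpha$ by (\ref{a}). Thus
\[
\dot p=f-\alpha p+\mu g_0(X)+\tilde r_1,\qquad\dot X=p+\tilde r_2,
\]
where the integrals of $|\tilde r_1|$ and $\alpha|\tilde r_2|$ over unit intervals are $O(\alpha^4)$. To obtain a pointwise error, solve
\[
\dot\xi=\chi+\tilde r_2,\qquad\dot\chi=-2\alpha\chi-\alpha^2\xi+\tilde r_1,\qquad\xi(0)=\chi(0)=0 .
\]
This is a critically damped oscillator, so $\alpha|\xi|+|\chi|\lesssim\alpha^3$ for all $t$. The function $Z=X-\xi$ has $\dot Z=p-\chi$ and satisfies
\begin{equation}
\ddot Z+\alpha\dot Z=f+\mu g_0(Z)+r,\qquad r=\alpha\chi+\alpha^2\xi+\mu\big(g_0(X)-g_0(Z)\big),
\end{equation}
with $Z(0)=x_0$ and $\dot Z(0)=c/\alpha$. Here $r$ is continuous and $|r|+|c-f|\le C_1\alpha^4$ for some constant $C_1$.

Consider (\ref{part}) with $f$ replaced by $f_1>0$. Until the particle first stops, its orbit is a graph $\dot Y=h(Y)>0$ over an interval $[x_0,x_1)$. At any point where $(Z,\dot Z)$ meets this graph,
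\begin{equation}\label{cross}
\frac d{dt}\big(\dot Z-h(Z)\big)=f+r-f_1 .
\end{equation}
Suppose $f_1<f-C_1\alpha^4$ and $Y\to+\infty$. Then $x_1=\infty$. The point $(Z,\dot Z)$ starts above the graph and, by (\ref{cross}), cannot reach it. Hence $Z\to+\infty$.

Suppose instead that $f_1>f+C_1\alpha^4$ and $Y$ does not tend to $+\infty$. Then $x_1<\infty$, $h(x_1)=0$ and $f_1+\mu g_0(x_1)\le0$. Extend $h$ to the left of $x_0$ by the constant $f_1/\alpha$. The point $(Z,\dot Z)$ starts in the region $\{Z\le x_1,\ \dot Z\le h(Z)\}$. It cannot leave through the graph, by (\ref{cross}) and because $g_0<0$ on $(-\infty,x_0]$. On the half-line $Z=x_1$, $\dot Z<0$ it moves left, and at the corner $(x_1,0)$ we have $\ddot Z<0$. Hence $Z\le x_1$ for all times. We have proved the following.

\medskip\noindent\textbf{Corollary 2.} \emph{There is $C_2=C_2(\lambda,\beta)$ such that, for sufficiently small $\alpha$ and $0<\gamma,\mu\le\beta\alpha^2$, the soliton of (\ref{pde}) launched as above behaves as follows.}
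\begin{itemize}
\item \emph{If $\gamma>\gamma_*+C_2\alpha^4$, it overcomes the inhomogeneity and $X(t)\to+\infty$.}
\item \emph{If $\gamma<\gamma_*-C_2\alpha^4$, it is arrested forever: $\sup_{t\ge0}X(t)<\infty$.}
\end{itemize}
\emph{In both cases the remainder is $O(\alpha^2)$ for all $t\ge0$.}

\medskip
At fixed $\mu/\alpha^2$ and $x_0$, the particle model thus gives the threshold with relative error $O(\alpha^2)$. This holds both for the one-humped barrier, $\lambda\le1/2$, and for the two-humped one, $\lambda>1/2$.

\section*{Conclusion}

The adiabatic equations for the DSG-soliton, in the corrected form (\ref{main}), hold for all times with the residuals (\ref{res}). They determine the location of a pumped and damped soliton up to $O(\alpha)$, and the pinning threshold up to $O(\alpha^4)$. No assumption on internal modes is needed, and the sine--Gordon equation is included.

The theorem concerns the perturbation (\ref{pde}) with $\alpha>0$. It does not cover the lossless problem, nor trapped solitons when $|\mu|/\alpha$ is not small. The exponent of $R$ in the constants has not been optimized.

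\section*{Appendix A}

For $\lambda>0$ one has $k=m+(2\lambda)^{-1/2}\operatorname{artanh}(\sqrt{2\lambda}/m)$. The same expression extends analytically to $\lambda>-1/2$, and $k(0)=2$ \cite{popov}.

The operator $L_0=-\partial_y^2+V''(K_0)$ has essential spectrum $[m^2,\infty)$ and the positive null function $K_0'$. Hence $0$ is its simple, isolated, lowest eigenvalue.

Seek $K=v+K_0+\psi$ with $\int\psi K_0'dy=0$, in $H^2$ with the weight $e^{m|y|/2}$. Between the weighted spaces $L_0$ is a compact perturbation of the invertible operator $-\partial_y^2+m^2$. So the linearization $(\psi,c)\mapsto-L_0\psi+cK_0'$ of the profile equation is invertible. The implicit function theorem gives $\psi$ and $c$ as smooth functions of $\gamma$. The equation itself bounds the higher derivatives of $\psi$, and a translation by $O(\gamma)$ gives the last condition (\ref{prof}).

Multiplying the equation by $K'$ and integrating gives $cM=2\pi\gamma$. The substitution $K(y)\to2\pi-K(-y)$ shows that $c$ is odd in $\gamma$. This proves (\ref{c}).

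To prove (\ref{coer}), pass to the variable $y=\Gamma(x-X)$. Then $\Gamma N^2=\int(w^2+\eta_y^2+\eta^2)dy$, and
\[
\Big|\,2\Gamma H-\int\big(w^2+\eta_y^2+V''(K_0)\eta^2\big)dy\,\Big|\le C(|\gamma|+\|\eta\|_\infty)\,\Gamma N^2 .
\]
Write $\eta=sK_0'+\eta^\perp$ with $\eta^\perp$ orthogonal to $K_0'$. The integral controls $w$ in $L^2(dy)$ and $\eta^\perp$ in $H^1(dy)$. The second condition (\ref{orth}), divided by $\Gamma^2$, reads
\[
\frac u\Gamma\int w\,yK'dy+\int\eta\big[\Gamma^{-2}K'+2u^2(K'+yK'')\big]dy=0 .
\]
The coefficient of $s$ here is $4k+O(\gamma)$, uniformly in $u$. So $|s|\le C(\|w\|+\|\eta^\perp\|)$, with norms in $L^2(dy)$. Since $\gamma$ and $\|\eta\|_\infty\le C\Gamma^{1/2}N$ are small, (\ref{coer}) follows.

\section*{Appendix B}

The functions $z_\pm=\varphi_t\pm\varphi_x$ satisfy
\[
(\partial_t\mp\partial_x)z_\pm=-U'(\varphi)-\alpha\varphi_t-\mu V'(\varphi^*)\delta(x).
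\]
On integration along characteristics, the last term contributes $-\mu V'(\varphi(t-|x|,0))$ in the region $0<\mp x<t$. Since $V'$ is globally Lipschitz, the resulting integral equations define a contraction for $(\varphi-K,\varphi_t)$ in $C([0,t_1];H^1\times L^2)$, with $t_1$ independent of the data. This gives a unique global solution; compare \cite{mp}.

On each side of $x=0$ the functions $z_\pm$ are absolutely continuous along almost every characteristic. They have one-sided limits at $x=0$ in $L^2_{\rm loc}(dt)$. There $\varphi_t$ has no jump, and the jump of $\varphi_x$ is $\mu V'(\varphi^*)$. The transport equations may therefore be multiplied by $z_\pm$. This justifies the energy and momentum balances, and in the same way the following computation.

Let the subscript $o$ denote the odd part in $x$. Then $\eta_o$ and $\zeta_o$ vanish at $x=0$, and $|\partial_x\eta_o(0+)|=q$. Outside the origin write (\ref{sys}) as
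\[
\eta_t=\zeta+h_1,\qquad\zeta_t=\eta_{xx}-m^2\eta+h_2 .
\]
For $I=\int_0^\infty e^{-x/L}\zeta_o\,\partial_x\eta_o\,dx$, integration by parts gives
\[
\dot I=-\frac{q^2}2+\int_0^\infty e^{-x/L}\Big[\frac{\zeta_o^2+(\partial_x\eta_o)^2-m^2\eta_o^2}{2L}+h_{2,o}\,\partial_x\eta_o+\zeta_o\,\partial_xh_{1,o}\Big]dx .
\]
We have $|D-m^2\eta|\lesssim(e^{-\kappa|x-X|}+\alpha+N)|\eta|$. Apart from this term and $\alpha\zeta$, the functions $h_1,h_2$ consist of derivatives of $\Phi$ with coefficients $O(|a|+|\dot u|+|\nu|)$. For $L\ge1/\kappa$, multiplication of these derivatives by $e^{-|x|/L}$ produces the factor $e^{-|X|/L}$. Hence
\[
\frac{q^2}2\le-\dot I+O\Big((L^{-1}+\alpha+N)N^2+e^{-|X|/L}(N+|a|+|\dot u|+|\nu|)N\Big).
\]
By (\ref{p}) and (\ref{nu}), $|\dot u|+|\nu|\lesssim N+|a|+|\mu|+\alpha q$. The term $O(\alpha qN)$ is at most $q^2/4+O(\alpha^2N^2)$. Since $|I|\lesssim N^2$, integration over $J$ proves (\ref{trace}).

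\end{document}
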